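# Finite-time singularity of the inverse cascade in vibrating elastic plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of thin plates forced at short wavelengths show a transfer of wave action toward large scales that appears to become singular, although wave action is not conserved. We prove that such a singularity occurs in the isotropic kinetic equation of the plate, with its exact interaction coefficient and both families of resonances. For sufficiently weak damping, every bounded solution, including the one starting from rest, blows up in finite time at zero wavenumber. With an infrared cutoff, solutions are global, and the spectrum reaches at least the Rayleigh–Jeans level $k^{-2}$ at all large scales, in a time-averaged and smoothed sense, after a time independent of the cutoff. Thus $k^{-4/3}$ cannot be the final large-scale spectrum in this regime. The proof rests on an entropy inequality with a logarithmic weight.

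## I. Introduction

Weak random waves, whether on the sea, in an optical medium or on a struck gong, exchange energy through resonances. Wave turbulence theory describes this exchange by a kinetic equation for the spectrum [1]. If wave action is conserved along with energy, the two invariants travel toward opposite ends of the spectrum, and long waves may build up. Thin elastic plates fall outside this picture. Their four-wave resonances include $3\leftrightarrow1$ processes, which change the number of waves [2,3].

Düring, Josserand and Rica [4] nevertheless found an inverse cascade in simulations of the Föppl–von Kármán equations. They observed a self-similar front with a tail $k^{-2\nu}$, $\nu\approx0.873$, that seemed to reach $k=0$ in finite time. It was followed by a slowly evolving spectrum close to $k^{-4/3}$. Later work described the origin of this cascade as unexplained [5] and its existence as an open question [6]. The experiments of Ref. [6] found equipartition at low frequencies.

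Rigorous blow-up results exist for other systems. Escobedo and Velázquez treated the three-dimensional Schrödinger and Nordheim kinetic equations [7,8], using conservation of wave action and a monotonicity formula; see also Ref. [9]. For the two-dimensional Schrödinger equation, recent simulations indicate an infrared evolution that takes infinite time [10]. We know of no proof of a singularity for plates.

Here we prove one, for all bounded isotropic data of finite action and energy, when the damping is weak. We also show that the late stage depends on the $3\leftrightarrow1$ resonances, which create far more wave action than the forcing supplies.

Three earlier ideas guided the argument. Entropy production was used to obtain blow-up in Ref. [8]. The simplest case of identity (12) below is the IMS localization formula [11]. Finally, the diffusion model of plate turbulence in Ref. [12] is a radial porous medium equation, for which holes close in finite time [13]. We use no diffusion approximation.

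Section II presents the kinetic equation and its solutions. Section III states the result. Section IV derives the entropy inequality, and Section V deduces the singularity and the late-stage bound. Section VI discusses their scope.

## II. Kinetic description of a vibrating plate

### A. The collision integral for isotropic spectra

In the units of Ref. [4], bending waves have frequency $\omega=k^2/2$. For wave vectors with $\mathbf k_1+\dots+\mathbf k_4=0$, the interaction coefficient of Ref. [2] is a constant multiple of

$$
J=A_{12}A_{34}+A_{13}A_{24}+A_{14}A_{23},\qquad 
A_{ab}=\frac{|\mathbf k_a\times\mathbf k_b|^2}{|\mathbf k_a+\mathbf k_b|^2\,k_ak_b}. \tag{1}
$$

Order the frequencies of a resonant quartet as $\omega_1>\omega_2>\omega_3>\omega_4$. The resonance condition is $\sum_a s_a\omega_a=0$, with $s=(+,-,-,+)$ for the $2\leftrightarrow2$ type and $s=(+,-,-,-)$ for the $3\leftrightarrow1$ type. For an isotropic spectrum $n(\omega)$, write

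$$
n_a=n(\omega_a),\qquad u_a=1/n_a,\qquad \Pi=n_1n_2n_3n_4,\qquad X=\sum_a s_au_a .
$$

Symmetrizing the collision integral $\mathcal C$ of Refs. [2,4] against a test function $\varphi$ gives

$$
\int\varphi\,\mathcal C[n]\,d\omega=\int\Pi X\sum_a s_a\varphi(\omega_a)\,d\mu . \tag{2}
$$

Here $d\mu=W\,d\omega_2d\omega_3d\omega_4$, summed over both types, and

$$
W=c_0\int J^2\,\delta^{(2)}(\mathbf k_1+\dots+\mathbf k_4)\,d\alpha_1\cdots d\alpha_4 , \tag{3}
$$

where the $\alpha_a$ are polar angles and $c_0>0$ is a fixed number. The kernel $W$ is homogeneous of degree $-1$ in the frequencies. Any three of the four frequencies can serve as coordinates, with unit Jacobian.

We put

$$
\Delta=\omega_1-\omega_2=\omega_3\mp\omega_4,\qquad \sigma=\log_2(\omega_1/\omega_4),
$$

and note that $\omega_1\le3\omega_2$ and $\omega_3-\omega_4\le\Delta\le2\omega_3$. Primes denote complementary indices: $\{a,b,a',b'\}=\{1,2,3,4\}$. The positive constants $c,C$ may change from line to line.

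### B. Size of the kernel

**Lemma 1.** *If $\omega_2,\omega_3$ lie in a fixed compact subset of $(0,\infty)$, then $W\ge c\,\omega_4$. For all quartets,*

$$
W\le C(\omega_1\omega_3)^{-1/2}\,\frac{\omega_4}{\omega_3}\,\ln\frac{2\omega_1}{\Delta}, \tag{4}
$$

*and consequently*

$$
(1+\sigma)^2\,2^{\sigma/8}\,W\le C\omega_1^{-1/8}\omega_3^{-3/4}\Delta^{-1/8}\le C\omega_1^{-1/8}\Delta^{-7/8}. \tag{5}
$$

*Proof.* The three terms of $J$ are nonnegative, so $J^2$ is comparable to the sum of their squares. In each square use $p=|\mathbf k_a+\mathbf k_b|$ as a variable. The angular integral of $\delta^{(2)}(\mathbf k_a+\mathbf k_b-\mathbf p)$ is $2/|\mathbf k_a\times\mathbf k_b|=2/(p\sqrt{A_{ab}k_ak_b})$. Thus $W$ lies between two constant multiples of

$$
(k_1k_2k_3k_4)^{-1/2}\sum_{\text{pairings}}\int(A_{ab}A_{a'b'})^{3/2}\,\frac{dp}{p},\qquad
A_{ab}=\frac{[p^2-(k_a-k_b)^2]_+\,[(k_a+k_b)^2-p^2]_+}{4p^2k_ak_b}. \tag{6}
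$$

For the pairing $(12|34)$, the integrand is positive on a nonempty interval, because $k_1<k_2+k_3+k_4$. The integral is lower semicontinuous by Fatou's lemma, so it is bounded below on compact sets of quartets.

As $k_4\to0$ we have $k_1^2-k_2^2-k_3^2\to0$. On $|p-k_3|\le k_4/2$ this gives $A_{12}\ge c$ and $A_{34}\ge ck_4$. Hence $W\ge ck_4^2$.

For the upper bound, $|\mathbf k_a\times\mathbf k_b|\le p\min(k_a,k_b)$ implies $A_{ab}A_{a'b'}\le k_4/k_3$. Therefore

$$
W\le C(\omega_1\omega_3)^{-1/2}\frac{k_4}{k_3}\max_{\text{pairings}}\int\frac{dp}{p},
$$

with the integral taken over the allowed range of $p$. The pair containing $k_4$ bounds this integral by $\ln\frac{k_3+k_4}{k_3-k_4}$, which is at most $Ck_4/k_3$ if $\omega_4\le\omega_3/2$. Otherwise we use $k_1-k_2\le p\le2k_1$, which bounds it by $\ln(4\omega_1/\Delta)$. This proves (4).

Finally, (5) follows from $(1+\sigma)^22^{\sigma/8}\le C(\omega_1/\omega_4)^{1/4}$ and $\ln(2\omega_1/\Delta)\le C(\omega_1/\Delta)^{1/8}$. ∎

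### C. Forced and damped solutions

Random forcing and linear damping lead to

$$
\partial_tn=\mathcal C[n]+f-\gamma n,\qquad n(\omega,0)=n_0(\omega)\ge0 . \tag{7}
$$

We assume the following, for some fixed $\Gamma\ge1$.

- The forcing $f\ge0$ is continuous and supported in $[\omega_f/2,\omega_f]$. Its power is $P=\int\omega f\,d\omega>0$, and $\omega^2f\le\Gamma P$.
- The damping $\gamma\ge0$ is continuous, nondecreasing and not identically zero. The dissipation frequency $R$ is defined by $R\gamma(R)=P^{2/3}$, and $\gamma(2\omega)\le\Gamma\gamma(\omega)$ for $\omega\ge R$.

The forcing band $4\le k\le5$ of Ref. [4] has this form. So does its damping law $\gamma=\eta(\omega-\omega_d)_+$ for small $\eta$, and $R\to\infty$ as $\eta\to0$.

A finite plate is modelled by a lowest frequency $\omega_0\le\omega_f/2$. We delete the quartets with $\omega_4<\omega_0$ and set $n=0$ below $\omega_0$. The unmodified equation is the case $\omega_0=0$.

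A *bounded solution* satisfies the time-integrated form of (7) and is locally bounded in time in the norm

$$
\|n\|=\|n\|_\infty+\int(1+\omega)|n|\,d\omega .
$$

**Lemma 2.** *Let $\|n_0\|<\infty$.*

*(i) There is a unique nonnegative bounded solution on a maximal interval $[0,t_*)$. Its energy $E=\int\omega n\,d\omega$ obeys*

$$
\dot E=P-\int\gamma\,\omega n\,d\omega . \tag{8}
$$

*(ii) If $t_*<\infty$, then $n$ is unbounded on $\{\omega<\varepsilon,\ t<t_*\}$ for every $\varepsilon>0$. In particular, $t_*=\infty$ when $\omega_0>0$.*

*(iii) We have $n>0$ for $t>0$ and $\omega>\omega_0$. Given $\bar\omega$, there are $t_0,c>0$, independent of $\omega_0$, such that $t_0<t_*$ and $n(\omega,t_0)\ge c\,\omega$ on $(\omega_0,\bar\omega]$.*

*Proof.* (i) Let $\rho(\omega)$ be the sum of the integrals $\int Wn_bn_e\,d\omega_bd\omega_e$ at fixed $\omega_a=\omega$, over both types and all distinct indices $a,b,e$. Expanding (2) gives

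$$
\mathcal C=\mathcal C^++n\,\mathcal C^0,\qquad 0\le\mathcal C^+\le\|n\|_\infty\rho,\qquad|\mathcal C^0|\le\rho .
$$

The gain term $\mathcal C^+$ integrates $W$ times the spectra of the other three members.

Any three indices include $\{1,2\}$ or $\{3,4\}$. After exchanging $b$ and $e$ if necessary, we therefore have $\Delta=\pm\omega_e+\text{const}$ at fixed $\omega_a,\omega_b$. Since $\omega_1\ge\omega_b$, (5) gives

$$
\rho\le C\int n\,\omega^{-1/8}d\omega\ \sup_x\int n\,|\omega-x|^{-7/8}d\omega\le C\|n\|^2 .
$$

Each frequency is at most the sum of the other three, so this also bounds $\int(1+\omega)\mathcal C^+d\omega$ by $C\|n\|^3$. The same estimates hold with distinct arguments, so $\mathcal C$ is a bounded cubic map in this norm.

The iteration $\partial_tn'=(\mathcal C^0[n]-\gamma)n'+\mathcal C^+[n]+f$ preserves nonnegativity. It contracts on a time interval that depends only on $\|n_0\|$ and $\|f\|$. Equation (8) follows from (2) with $\varphi=\omega$.

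(ii) Suppose that $n$ stays bounded for $\omega<\varepsilon$. By (8), $\int(1+\omega+\omega^{-1/2})n\,d\omega$ stays bounded too. Put $H=2+\|n\|_\infty$ and let $\omega\ge\varepsilon$.

By (5), the region $\Delta<H^{-8}$ contributes at most a constant to $\rho(\omega)$. Elsewhere (4) gives $W\le C\omega_3^{-1/2}\ln H$. One of $a,b,e$ equals 3 or 4, so $\omega_3^{-1/2}\le\varepsilon^{-1/2}+\omega_b^{-1/2}+\omega_e^{-1/2}$.

Thus $\rho\le C\ln H$, and $H(t)\le C+C\int_0^tH\ln H\,ds$. Hence $\|n\|$ stays bounded and the solution continues past $t_*$, a contradiction.

(iii) On bounded ranges of $\omega$ and compact time intervals, $n\ge c\int_0^t(\mathcal C^++f)\,ds$. So $n\ge ct$ on some interval $[\omega_-,\omega_+]$ in the forcing band.

By Lemma 1, the $2\leftrightarrow2$ gain extends a positive lower bound from such an interval to $[\omega_-,\omega_++(\omega_+-\omega_-)/2]$, in an arbitrarily short time. Finitely many steps reach any given frequency above $\omega_-$.

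For $\omega<\omega_-$, use the $3\leftrightarrow1$ quartets with $\omega_4=\omega$ and $\omega_2,\omega_3\in[\omega_-,2\omega_-]$. Lemma 1 then gives $\mathcal C^+\ge c\,\omega$. On the initial interval of existence all these bounds are uniform in $\omega_0$. ∎

## III. Formation of the inverse cascade

Let $m=\omega n$ be the energy per mode, and measure scales in octaves by $\xi=\log_2(4R/\omega)$. Long waves have large $\xi$. Define the temperature of octave $j$ and a smoothed temperature around octave $L$:

$$
T_j=\int_j^{j+1}m\,d\xi,\qquad\Theta_L=\sum_{j\in\mathbb Z}2^{-|j-L|/16}\,T_j . \tag{9}
$$

For the Rayleigh–Jeans spectrum $T/\omega$, every $T_j$ equals $T$. For a spectrum that behaves as $k^{-2\nu}$ at small $k$, with $\nu<1$, we have $\Theta_L\to0$ as $L\to\infty$. The integer

$$
M=\lfloor\log_2(4R/\omega_f)\rfloor
$$

counts the octaves between forcing and dissipation.

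**Theorem.** *There are constants $M_0$ and $c>0$, depending only on $\Gamma$, with the following property. If $M\ge M_0$, then for every $n_0\ge0$ with $\|n_0\|<\infty$ there is a finite time $t_1$, independent of $\omega_0$, such that:*

*(a) For $\omega_0=0$, the solution blows up at a time $t_*\le t_1$. It becomes unbounded in every neighbourhood of $\omega=0$.*

*(b) For $\omega_0>0$, the solution is global. For all $t\ge t_1$ and all integers $L$ with $M+4\le L\le\log_2(4R/\omega_0)$,*

$$
\frac1t\int_0^t\Theta_L^2\,ds\ \ge\ c\,P^{2/3}\Big(\frac{M^2}{\ln M}\Big)^{1/3}. \tag{10}
$$

Part (b) has two immediate consequences.

First, no bound $\omega n\le B\min(1,\omega^{1-\nu})$ with $\nu<1$ and $B$ independent of $\omega_0$ can hold up to time $t_1$. Nor can it hold for steady states as $\omega_0\to0$. This applies to both exponents of Ref. [4], $\nu=2/3$ and $\nu\approx0.873$.

Second, the wave action $N=\int n\,d\omega=\ln2\sum_jT_j$ satisfies $\sum_L\Theta_L^2\le CN^2$. Summing (10) over $L$ gives

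$$
\frac1{t_1}\int_0^{t_1}N^2\,ds\ \ge\ c\,P^{2/3}\Big(\log_2\frac{\omega_f}{\omega_0}-4\Big). \tag{11}
$$

So the action present within a fixed time diverges with the size of the plate. Without the $3\leftrightarrow1$ terms one would have $N(t)\le N(0)+t\int f\,d\omega$, and part (b) would be false.

Some restriction on the damping is necessary. For $n_0=0$ and constant $\gamma$, the proof of Lemma 2 gives $\sup\|n\|\le(\|f\|+C\sup\|n\|^3)/\gamma$. For large $\gamma$, the solution therefore stays bounded forever.

## IV. Entropy balance across scales

In this section $4R=1$, so that $\xi=-\log_2\omega$. The spectrum is any integrable function that is positive above $\omega_0$, and all constants are absolute. The departure from equipartition near octave $j$ is measured by

$$
d_j=\int_j^{j+2}|m-T_j|\,d\xi,\qquad\text{so that}\qquad|T_{j+1}-T_j|\le d_j .
$$

### A. Entropy production controls the departure from equipartition

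Let $D_j=\int\Pi X^2d\mu$, taken over quartets with all four $\xi_a$ in $[j-1,j+4]$. We assume that this range lies above the cutoff frequency.

**Lemma 3.** $d_j^2\le C D_j$.

*Proof.* Both sides are quadratic in $m$ and invariant under translation in $\xi$. We may therefore take $j=-2$ and $\int_1^4n\,d\omega=1$. Then $D=D_{-2}$ involves frequencies in $[1/4,8]$, where $W\ge c$.

Since $d_j\le3\int_j^{j+2}|m-T|\,d\xi$ for any $T$, it suffices to find $T$ with $\int_1^4|m-T|\,d\omega\le C\sqrt D$. If $D$ exceeds a fixed small number, $T=0$ works. So assume that $D$ is small.

*Step 1: the spectrum is rarely small.* Let $I=[1/4,3/2]$, and set

$$
B=\{x\in[1,4]:n(x)\ge\tfrac16\},\qquad Z=\{z\in I:n(z)<\tfrac1{24}\}.
$$

Then $\int_Bn\ge1/2$. For $x,y\in B$ and $z\in Z$, the frequency $w=x+y-z$ lies in $[1/4,8]$. We have $u(x)+u(y)\le12\le u(z)/2$, so $|X|\ge[u(z)+u(w)]/2$ on this quartet. Hence

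$$
\Pi X^2\ge n(x)n(y)\frac{[u(z)+u(w)]^2}{4u(z)u(w)}\ge n(x)n(y).
$$

Integration gives $|Z|\le CD$.

*Step 2: a linear estimate.* For $v\in L^2(I)$, define

$$
\mathcal E(v)=\int[v(x)+v(y)-v(z)-v(x+y-z)]^2+\int[v(x+y+z)-v(x)-v(y)-v(z)]^2 ,
$$

where each integral is over the $(x,y,z)$ for which all four arguments lie in $I$. Expanding the squares gives a multiplication operator bounded below by a positive constant, plus an integral operator with bounded kernel. The latter is compact, so $\mathcal E$ has a spectral gap above its null space.

If the first integral vanishes, applying $\partial_x\partial_z$ in the sense of distributions shows that $v$ is affine. The second integral then removes the constant term. *This is the only place in the entropy estimate where the $3\leftrightarrow1$ resonances are needed.* Thus $\mathcal E(v)\ge c\|v\|_2^2$ for $v$ orthogonal to $\omega$.

On $U=I\setminus Z$ we have $u\le24$. Choose $\beta$ to minimize $\|u-\beta\omega\|_{L^2(U)}$, and put $v=(u-\beta\omega)\mathbf 1_U$. This function is orthogonal to $\omega$.

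Quartets inside $U$ have $\Pi\ge24^{-4}$, so they contribute at most $CD$ to $\mathcal E(v)$. Quartets with a member in $Z$, where $v=0$, contribute at most $C|Z|\,\|v\|_2^2$. Since $|Z|$ is small, $\|v\|_2^2\le CD$.

*Step 3: return to $[1,4]$.* For $\omega\in[1,4]$, take $x,y\in[5\omega/16,\omega/3]$ and $z=\omega-x-y$. All three lie in $I$. Because $|Z|$ is small, the pairs $(x,y)$ for which all three lie in $U$ have area at least $c$. On these quartets,

$$
u(\omega)-\beta\omega=X+v(x)+v(y)+v(z),\qquad n(\omega)\le C\,\Pi .
$$

Square the first relation, multiply by $n(\omega)$, average over $(x,y)$, and integrate over $\omega$. This gives

$$
\int_1^4n\,(u-\beta\omega)^2d\omega\le CD+C\|v\|_2^2\le CD .
$$

By the Cauchy–Schwarz inequality, $\int_1^4|1-\beta m|\,d\omega\le C\sqrt D$. Since $1\le\int_1^4m\,d\omega\le4$, small $D$ forces $\beta\ge1/2$. Take $T=1/\beta$. ∎

### B. Quadratic remainders

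For real numbers $\theta_a$ and unit vectors $\mathbf e_a$ in the plane, direct expansion gives

$$
\Pi X\sum_as_a\theta_a^2u_a=\Pi\,\Big|\sum_a\theta_au_a\mathbf e_a\Big|^2+q, \tag{12}
$$

where

$$
q=\sum_{a<b}q_{ab}\,n_{a'}n_{b'},\qquad q_{ab}=s_as_b(\theta_a^2+\theta_b^2)-2\theta_a\theta_b\,\mathbf e_a\cdot\mathbf e_b .
$$

All terms with $n$ in a denominator are now inside a square. The remainder $q$ is only quadratic in the spectrum.

Call the coefficients *admissible* if

$$
|q_{ab}|\le C(1+\sigma)^2,\qquad|q_{12}|\le C(1+\sigma)^2\frac{\Delta^2}{\omega_1^2},\qquad|q_{34}|\le C(1+\sigma)^2\frac{\Delta^2}{\omega_3^2}. \tag{13}
$$

The last condition follows from the first unless $\Delta<\omega_3/2$. In that case the quartet is of type $2\leftrightarrow2$ and $\omega_4>\omega_3/2$. Put $\Theta_{\rm top}=\sum_j2^{-\max(j,0)/16}T_j$, so that $\Theta_0\le\Theta_{\rm top}$.

**Lemma 4.** *For admissible coefficients, the integral of $2^{\sigma/8}|q_{ab}|W$ over the free frequency, at fixed $\omega_{a'},\omega_{b'}$, is at most $C$. Consequently $q$ is integrable, and for each integer $l$,*

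$$
\int_{\xi_1\le l\le\xi_4}|q|\,d\mu\le C\Theta_l^2,\qquad\int_{\xi_1<0}|q|\,d\mu\le C\Theta_{\rm top}^2 . \tag{14}
$$

*Proof.* Use (5) in each of three cases.

- If $\omega_1,\omega_2$ are fixed, the integrand is at most $C\omega_1^{-1/8}\omega_3^{-7/8}$. We integrate over $\omega_3<\omega_1$.
- If $\omega_3,\omega_4$ are fixed, it is at most $C\Delta^{9/8}\omega_1^{-17/8}$. We integrate over $\omega_1>\Delta$.
- Otherwise, one fixed frequency $\omega_{a'}$ is $\omega_1$ or $\omega_2$, and $\Delta$ can be taken as the free variable. The integrand is at most $C\omega_{a'}^{-1/8}\Delta^{-7/8}$, with $\Delta<3\omega_{a'}$.

All three integrals are bounded. To obtain (14), use $n\,d\omega=(\ln2)\,m\,|d\xi|$. In the first region $\sigma\ge|\xi_a-l|$ for every $a$. In the second, $\sigma\ge\max(\xi_a,0)$ for every $a$. ∎

### C. The weighted entropy inequality

For $K\ge2$ and an integer $L\ge6$ with $2^{-L}\ge\omega_0$, define

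$$
\chi(\xi)=\begin{cases}0,&\xi\le-K,\\ (K+\xi)^2/K,&-K\le\xi\le0,\\ K+\min(\xi,L),&\xi\ge0.\end{cases}
$$

By (2), collisions change the weighted entropy $\int\chi\ln m\,d\omega$ at the rate

$$
\Sigma=\int\Pi X\sum_as_a\chi(\xi_a)u_a\,d\mu .
$$

Put $T_>=\sum_{j\le1}T_j$ and $V=\sum_{j=1}^{L-4}j\,d_j^2$.

**Proposition 5.** *There is an absolute constant $K$ such that, uniformly in $L$ and $\omega_0$,*

$$
\Sigma\ge cV-C\,(T_>^2+\Theta_L^2). \tag{15}
$$

*Proof.* Call a quartet *inner* if all its $\xi_a$ lie in $[0,L]$, and *outer* otherwise. Until the last step, no constant depends on $K$.

*Step 1: outer quartets.* Apply (12) with $\theta_a=\sqrt{\chi(\xi_a)}$ and $\mathbf e_a=s_a\mathbf e$, for a fixed unit vector $\mathbf e$. Then $q_{ab}=s_as_b(\theta_a-\theta_b)^2$. Since $\sqrt\chi$ is 1-Lipschitz, $|q_{ab}|\le\log_2^2(\omega_a/\omega_b)$, and these coefficients are admissible.

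The same identity, applied to all quartets, shows that $\Sigma$ is well defined in $(-\infty,+\infty]$. The coefficients vanish if $\xi_1\ge L$. By (14), the outer quartets contribute at least $-C(\Theta_{\rm top}^2+\Theta_L^2)$.

*Step 2: inner quartets.* Here we write

$$
\chi(\xi_a)=(K-1+\xi_1)+\theta_a^2,\qquad\theta_a^2=1+\log_2(\omega_1/\omega_a).
$$

The first part contributes $\int(K-1+\xi_1)\Pi X^2d\mu$. Each quartet enters at most six of the $D_j$. By Lemma 3, this contribution is at least

$$
c\sum_{j=1}^{L-4}(K-2+j)\,d_j^2 .
$$

For the second part we choose the $\mathbf e_a$ so that the square in (12) vanishes on the Rayleigh–Jeans spectrum. Let $\ell_a=\omega_a\theta_a$. The function $\omega\sqrt{1+\log_2(\omega_1/\omega)}$ increases on $(0,\omega_1]$, so $\ell_1\ge\ell_2\ge\ell_3\ge\ell_4$. Also,

$$
\ell_1=\omega_1\le\omega_2+\omega_3+\omega_4\le\ell_2+\ell_3+\ell_4 .
$$

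With $r=\max(\ell_1-\ell_2,\ \ell_3-\ell_4)$, there are therefore triangles, possibly flat, with sides $(\ell_1,\ell_2,r)$ and $(\ell_3,\ell_4,r)$. Joining them along the side $r$ gives unit vectors with $\sum_a\ell_a\mathbf e_a=0$. They depend only on the frequency ratios.

These coefficients are admissible. Indeed $|q_{ab}|\le4(1+\sigma)$ and $r\le\theta_4\Delta$. For the pair $(1,2)$, and for the pair $(3,4)$ in a $2\leftrightarrow2$ quartet,

$$
q_{ab}=-(\theta_a-\theta_b)^2-\frac{r^2-(\ell_a-\ell_b)^2}{\omega_a\omega_b},
$$

which gives the other two bounds in (13).

When $n=1/\omega$, both $X$ and the square in (12) vanish. Hence **$q=0$ on the Rayleigh–Jeans spectrum, quartet by quartet.**

*Step 3: the inner remainder.* Let $g=m\mathbf 1_{[0,L]}$. Let $Q[g]$ be the integral of the remainder $q$ of Step 2, evaluated on the spectrum $g/\omega$, over all quartets without cutoff. It differs from the inner integral only through quartets that straddle $0$ or $L$. By (14), the difference is at most $C(\Theta_0^2+\Theta_L^2)$.

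Scale invariance and Lemma 4 give

$$
Q[g]=\iint\kappa(\xi-\xi')\,g(\xi)g(\xi')\,d\xi\,d\xi',\qquad|\kappa(x)|\le C2^{-|x|/8},
$$

and we may take $\kappa$ even. The total mass $\int\kappa$ is the integral of $q$ for $n=1/\omega$, per unit length of $\xi_1$. It is therefore zero.

Write $g=\bar g+h$, where $\bar g$ is the mean of $g$ on each octave. Using $\int\kappa=0$,

$$
Q[g]=-\frac12\iint\kappa\,[\bar g(\xi)-\bar g(\xi')]^2+2\iint\kappa\,h(\xi)[\bar g(\xi')-\bar g(\xi)]+\iint\kappa\,h(\xi)h(\xi').
$$

The $L^1$ norm of $h$ on octave $j$ is at most $d_j(g)$. A difference of values of $\bar g$ is at most the sum of the intervening $d_j(g)$. The exponential decay of $\kappa$ and the Cauchy–Schwarz inequality then give

$$
|Q[g]|\le C\sum_jd_j(g)^2\le C\sum_{j=1}^{L-4}d_j^2+C(\Theta_0^2+\Theta_L^2).
$$

*Step 4: conclusion.* We have $T_j\le T_1+d_1+\dots+d_{j-1}$ for $2\le j\le L-3$. The deeper octaves contribute at most $C\Theta_L$ to $\Theta_{\rm top}$. Hence

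$$
\Theta_{\rm top}^2\le C\Big(T_>^2+\sum_{j=1}^{L-4}d_j^2+\Theta_L^2\Big). \tag{16}
$$

Collecting the estimates,

$$
\Sigma\ge\sum_{j=1}^{L-4}\big[c(K-2+j)-C\big]d_j^2-C(T_>^2+\Theta_L^2).
$$

Choose $K=2+C/c$. ∎

## V. The finite-time singularity and the late stage

We now prove the Theorem. Multiplying $\omega$ and $m$ by constants, and rescaling time accordingly, we may assume $P=1$ and $R=1/4$. Then $\gamma\ge4$ for $\omega\ge1/4$, and $\gamma\le4\Gamma^{K+3}$ on the support of $\chi$. The forcing lies in $M\le\xi\le M+2$.

Fix $L\ge M+4$ with $2^{-L}\ge\omega_0$. Unless stated otherwise, constants now depend only on $\Gamma$.

### A. Entropy and energy budgets

Let $S=\int_{\omega>\omega_0}\chi\ln m\,d\omega$. Since $\ln m\le2\sqrt m$ and $\chi\le K+\max(\xi,0)$, we have $S\le C\sqrt E$. By Lemma 2(iii), $S(t_0)$ has a finite lower bound independent of $L$ and $\omega_0$.

For $t\ge t_0$,

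$$
\partial_t\ln m=\frac{\mathcal C^++f}{n}+\mathcal C^0-\gamma .
$$

The first term is nonnegative. The others are bounded on the support of $\chi$, locally in time. Tonelli's theorem therefore justifies

$$
\dot S=\Sigma+\int\chi\,\frac fn\,d\omega-\int\chi\gamma\,d\omega . \tag{17}
$$

The last integral is at most $C$.

Let $E_>=\int_{1/4}^\infty m\,d\omega$ be the energy in the dissipation range, so that $T_>\le CE_>$. Put $Y=V+E_>^2$. The temperature at the forcing scale satisfies

$$
T_M+T_{M+1}\le2T_>+2\sum_{j=1}^Md_j\le C\sqrt{Y\ln M}.
$$

On the other hand, the Cauchy–Schwarz inequality gives

$$
1=\Big(\int\omega f\,d\omega\Big)^2\le\int\frac fn\,d\omega\int\omega^2fn\,d\omega\le\Gamma\,(T_M+T_{M+1})\int\frac fn\,d\omega .
$$

Since $\chi\ge M$ on the forcing band, (15) and (17) yield

$$
\dot S\ge cV+\frac{cM}{\sqrt{Y\ln M}}-C(1+E_>^2+\Theta_L^2).
$$

The energy balance removes the term in $E_>^2$. By (8),

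$$
\frac{d}{dt}E^2\le2E-8E_>^2 ,
$$

and by (16),

$$
E\le E_>+\Theta_{\rm top}\le C(\sqrt Y+\Theta_L).
$$

Set $F=S-\lambda E^2$, with a sufficiently large constant $\lambda$. Young's inequality absorbs the terms linear in $\sqrt Y$ and $\Theta_L$, leaving

$$
\dot F\ge cY+\frac{cM}{\sqrt{Y\ln M}}-C(1+\Theta_L^2).
$$

Whatever the value of $Y$, the first two terms add up to at least $c\Lambda$, where $\Lambda=(M^2/\ln M)^{1/3}$. For $M\ge M_0$ this exceeds twice the additive constant. We conclude that

$$
\dot F\ge c\Lambda-C\Theta_L^2 . \tag{18}
$$

### B. Filling of the large scales

The functional $F$ is bounded above, because $F\le C\sqrt E-\lambda E^2$. Its value at $t_0$ is bounded below uniformly in $L$ and $\omega_0$. Integrating (18) gives

$$
C\int_{t_0}^t\Theta_L^2\,ds\ge c\Lambda\,(t-t_0)-C_0 ,
$$

where $C_0$ depends on $n_0$, $f$ and $\gamma$, but not on $L$ or $\omega_0$.

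Take $t_1=2t_0+4C_0/(c\Lambda)$. For $t\ge t_1$ the right-hand side is at least $c\Lambda t/4$. Restoring units gives (10), for as long as the solution exists. When $\omega_0>0$ it exists forever by Lemma 2(ii). This proves part (b).

### C. Blow-up

Let $\omega_0=0$, and suppose that $t_*>t_1$. Then (10) holds at $t=t_1$ for every $L\ge M+4$.

However, $T_j\le2^{-j}\|n\|_\infty$ for $j\ge0$, and $\sum_{j<0}T_j\le C\|n\|$. Hence

$$
\Theta_L\le C\,2^{-L/16}\|n\| .
$$

This tends to zero uniformly on $[0,t_1]$ as $L\to\infty$, contradicting (10). So $t_*\le t_1$, and Lemma 2(ii) shows that the solution becomes unbounded in every neighbourhood of $\omega=0$. This proves part (a). ∎

## VI. Discussion

The singularity inferred numerically in Ref. [4] is a property of the weakly damped kinetic equation itself, and it does not depend on the initial spectrum.

The proof also identifies a mechanism. The forcing produces entropy, and the logarithmic weight amplifies this production by the number of octaves $M$. The weighted entropy cannot grow indefinitely. By (15), the only loss that can balance the production is a boundary term proportional to $\Theta_L^2$. Since $L$ is arbitrary, the spectrum must acquire a positive temperature at arbitrarily long wavelengths. The $3\leftrightarrow1$ resonances enter through Lemma 3, where they exclude the equilibria $T/(\omega+\mu)$ with $\mu>0$.

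The temperature in (10) is $(PM)^{1/3}(\ln M)^{-1/6}$. Up to the last factor, this is the value at the forcing scale of the logarithmically corrected Kolmogorov–Zakharov spectrum [3,4]. A temperature that does not decay toward large scales is also consistent with the equipartition measured in Ref. [6].

The result has limits. We take the isotropic kinetic equation as given, and the cutoff $\omega_0$ does not represent the discreteness of the lowest modes. We have not computed $M_0$. The simulations of Ref. [4], whose grid ends just beyond the forcing band, should not be assumed to lie in the regime $M\ge M_0$. Finally, the proof neither assumes nor establishes self-similarity, so the value of the transient exponent $\nu$ remains a numerical result.

## References

[1] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[2] G. Düring, C. Josserand and S. Rica, Phys. Rev. Lett. **97**, 025503 (2006); arXiv:cond-mat/0512658.

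[3] G. Düring, C. Josserand and S. Rica, Physica D **347**, 42 (2017).

[4] G. Düring, C. Josserand and S. Rica, Phys. Rev. E **91**, 052916 (2015); arXiv:1502.00393.

[5] R. Hassaini et al., *Elastic weak turbulence: from the vibrating plate to the drum*, arXiv:1808.10576.

[6] B. Miquel, A. Naert and S. Aumaître, *Low frequency spectra of bending wave turbulence*, arXiv:2101.03908.

[7] M. Escobedo and J. J. L. Velázquez, *On the theory of weak turbulence for the nonlinear Schrödinger equation*, arXiv:1305.5746.

[8] M. Escobedo and J. J. L. Velázquez, *On the blow up and condensation of supercritical solutions of the Nordheim equation for bosons*, arXiv:1210.1664.

[9] S. Luo and J.-G. Liu, *Condensation and non-condensation in the quasilinear 4-wave kinetic equation*, arXiv:2610.25207.

[10] J. Laurie, S. Thalabard and S. Nazarenko, *Dynamical cooling driven by self-similar fronts in the 2D nonlinear Schrödinger model*, arXiv:2605.06396.

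[11] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[12] T. Humbert, C. Josserand, C. Touzé and O. Cadot, *Phenomenological model for predicting stationary and non-stationary spectra of wave turbulence in vibrating plates*, arXiv:1709.09884.

[13] D. G. Aronson and J. Graveleau, Eur. J. Appl. Math. **4**, 65 (1993).
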